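\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of a Markov--Bernstein-type inequality]{A short proof of the Markov--Bernstein-type inequality for $\mathbb R^2$-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosov recently proved a dimension-free lower bound for the integral of the Gram determinant of the gradients of two polynomials against a product measure with bounded marginal densities. We give a short, self-contained proof of this theorem, with a better constant. The main step is a recursion for the Wronskians $f\,\partial_Ig-g\,\partial_If$, estimated in the apolar norm by the triangle inequality. It works directly in $n$ variables and needs neither complex analysis nor a reduction to the plane. For two elements of the $d$-th Wiener chaos, it yields the inequality conjectured by Nourdin, Nualart, and Poly with the constant $2^{-9d}$.
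\end{abstract}

\maketitle

\section{Introduction}

We write $\mathcal P_d(\mathbb R^n)$ for the real polynomials in $n$ variables of degree at most $d$, and $D^df$ for the tensor of all $d$-th order partial derivatives of $f$. The Gram matrix of two vectors of a Euclidean space $H$ is denoted by $G_H(h_1,h_2)$. Our aim is to give a simple proof of the following theorem.

\begin{theorem}\label{th-main}
Let $d\ge1$ and $n\ge2$. Suppose that $\mu_1,\ldots,\mu_n$ are probability measures on $\mathbb R$ with densities bounded by $1$, and put $\mu=\mu_1\otimes\ldots\otimes\mu_n$. Then all $f_1,f_2\in\mathcal P_d(\mathbb R^n)$ satisfy
\[
\int_{\mathbb R^n}\det G_{\mathbb R^n}(\nabla f_1,\nabla f_2)\,d\mu
\ge
2^{-21d}(d!)^{-4}\det G_{(\mathbb R^n)^{\otimes d}}(D^df_1,D^df_2).
\]
\end{theorem}

This result is due to Kosov \cite[Theorem~1.1]{Kos}, who obtained it with the constant $2^{-71d}(d!)^{-4}$. The factor $(d!)^{-4}$ is optimal up to an exponential in $d$, see Example~\ref{ex-factorial}.

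The scalar prototype of Theorem~\ref{th-main} bounds the $L^2(\mu)$-norm of one polynomial from below by its top-order derivatives. Such bounds were found by Glazer and Mikulincer \cite{GM}, and they also follow, for unimodal densities, from the Markov--Bernstein inequalities in \cite{Kos-MB}. For two polynomials there is an additional difficulty: the Jacobian minors are differences of products, and one has to limit the cancellation in them uniformly in $n$.

\subsection{The Gaussian case}

Let $\gamma$ be the Gaussian measure of an abstract Wiener space $E$, and let $\mathcal H_d(\gamma)$ be its $d$-th Wiener chaos. For $f_1,f_2\in\mathcal H_d(\gamma)$, denote by $\Delta_f$ the Malliavin determinant of $f=(f_1,f_2)$. Nourdin, Nualart, and Poly \cite[Question~6.2 of the first arXiv version]{NNP} asked whether the mean of $\Delta_f$ is at least $C(d)\det\operatorname{Cov}_\gamma(f)$ for some $C(d)>0$. They settled the case $d=2$, and Nualart and Tudor \cite{NT} settled $d=3,4$. After a weaker bound in \cite{Kos-AC}, the general case was proved in \cite{Kos} with $C(d)=2^{-71d}(d!)^{-2}$. Our argument removes the factorial.

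\begin{corollary}\label{cor-Gauss}
If $d\ge1$ and $f=(f_1,f_2)$ has components in $\mathcal H_d(\gamma)$, then
\[
\int_E\Delta_f\,d\gamma\ge2^{-9d}\det\operatorname{Cov}_\gamma(f).
\]
\end{corollary}

\subsection{Ingredients of the proof}

As in \cite{Kos}, we combine an algebraic estimate for Jacobian minors with a scalar estimate for product measures. The new part is the algebraic one.

For a polynomial $P=\sum_{\bf m}a_{\bf m}(P)x^{\bf m}$, let $P^{(k)}$ be its homogeneous component of degree $k$. The zero polynomial counts as homogeneous of every degree. We use the apolar (or Fischer) inner product
\[
\langle P,Q\rangle:=\sum_{\bf m}{\bf m}!\,a_{\bf m}(P)a_{\bf m}(Q),
\qquad
\|P\|^2:=\langle P,P\rangle,
\]
where ${\bf m}!=m_1!\ldots m_n!$. A check on monomials shows that multiplication by $x_j$ is adjoint to $\partial_j$. If $P$ and $Q$ are homogeneous of degree $k$, Euler's identity $\sum_jx_j\partial_jQ=kQ$ therefore gives
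\begin{equation}\label{eq-Euler}
\sum_{j=1}^n\langle\partial_jP,\partial_jQ\rangle=k\langle P,Q\rangle,
\end{equation}
and, after $k$ iterations,
\begin{equation}\label{eq-tensor}
\langle D^kP,D^kQ\rangle_{(\mathbb R^n)^{\otimes k}}=k!\,\langle P,Q\rangle.
\end{equation}
Finally, we put
\[
J_{ij}(f,g):=\partial_if\,\partial_jg-\partial_jf\,\partial_ig,
\qquad
\Gamma(f,g):=\|f\|^2\|g\|^2-\langle f,g\rangle^2.
\]

\begin{theorem}\label{th-algebr}
If $f$ and $g$ are homogeneous polynomials of degree $d\ge1$ on $\mathbb R^n$, then
\[
\sum_{i<j}\|J_{ij}(f,g)\|^2\ge2^{-9d}\,\Gamma(f,g).
\]
\end{theorem}

The corresponding statement in \cite[Theorem~1.4]{Kos} concerns the unweighted $\ell^2$-norm of the coefficients, and we do not use or reprove it. It is obtained there by restricting $f$ and $g$ to random complex planes. In each plane, the derivative of their quotient is integrated along a circle chosen far from the zeros of the denominator. The result is then averaged over the planes by counting multiplicities of characters of a torus.

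The apolar norm lets us skip all these steps. We consider the Wronskians $f\,\partial_Ig-g\,\partial_If$, where $\partial_I$ is a derivative of order $k$. The sum of their squared norms is a multiple of $\sum_{i<j}\|J_{ij}\|^2$ when $k=1$, and a multiple of $\Gamma(f,g)$ when $k=d$. After multiplication by $f$, the Wronskians of consecutive orders are linked by the elementary identity \eqref{eq-rec}. A Bernstein-type inequality for products (Lemma~\ref{lem-Bern}) then takes us from $k=1$ to $k=d$.

The scalar estimate is a version of \cite[Theorem~1.5]{Kos}.

\begin{theorem}\label{th-scalar}
Let $\mu$ be as in Theorem~\ref{th-main}, let $k\ge0$, and let $P\in\mathcal P_k(\mathbb R^n)$. Then
\[
\int_{\mathbb R^n}P^2\,d\mu\ge\frac{\|P^{(k)}\|^2}{(2e)^{2k}\,k!}.
\]
\end{theorem}

Let us deduce Theorem~\ref{th-main}. Put $f=f_1^{(d)}$ and $g=f_2^{(d)}$. Lagrange's identity gives
\begin{equation}\label{eq-Lagrange}
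\det G_{\mathbb R^n}(\nabla f_1,\nabla f_2)=\sum_{i<j}J_{ij}(f_1,f_2)^2.
\end{equation}
The polynomial $J_{ij}(f_1,f_2)$ lies in $\mathcal P_{2d-2}(\mathbb R^n)$, and its component of degree $2d-2$ is $J_{ij}(f,g)$. Since $(2e)^4<2^{10}$ and $(2d-2)!\le4^d(d!)^2$, Theorems~\ref{th-scalar} and~\ref{th-algebr} yield
\[
\int_{\mathbb R^n}\det G_{\mathbb R^n}(\nabla f_1,\nabla f_2)\,d\mu
\ge2^{-12d}(d!)^{-2}\sum_{i<j}\|J_{ij}(f,g)\|^2
\ge2^{-21d}(d!)^{-2}\,\Gamma(f,g).
\]
By \eqref{eq-tensor}, $\det G_{(\mathbb R^n)^{\otimes d}}(D^df_1,D^df_2)=(d!)^2\,\Gamma(f,g)$, and Theorem~\ref{th-main} follows.

\subsection{Structure of the paper}

Section~\ref{sect-algebr} contains the proof of Theorem~\ref{th-algebr}. Section~\ref{sect-scalar} contains the proofs of Theorem~\ref{th-scalar} and Corollary~\ref{cor-Gauss}. An example on the size of the constant is given in Section~\ref{sect-example}.

\section{Algebraic estimate}\label{sect-algebr}

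For a sequence $I=(i_1,\ldots,i_k)\in\{1,\ldots,n\}^k$, we write $|I|=k$ and $\partial_I=\partial_{i_1}\ldots\partial_{i_k}$. The sequence $(i_1,\ldots,i_k,j)$ is denoted by $Ij$.

\subsection{Lemmas on products of homogeneous polynomials}

The tools of this subsection are classical, and we include the short proofs. Identity \eqref{eq-NS} below is due to Newman and Shapiro \cite{NS}, see also \cite{Rez,Zeil}. A bound for a single term $\|P\,\partial_jQ\|$ in terms of $\|PQ\|$ appears in Khavinson and Shapiro \cite[Lemma~10]{KS}, and Aldaz and Render \cite[Section~3]{AR} derived it from \eqref{eq-NS}. The first lemma is a variant of that bound which allows summation over $j$ with no dependence on $n$. The second is Bombieri's inequality \cite{BBEM} together with its easy converse.

\begin{lemma}\label{lem-Bern}
Let $P$ and $Q$ be homogeneous polynomials, with $Q$ of degree $q$. Then, for $0\le k\le q$,
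\[
\sum_{|I|=k}\|P\,\partial_IQ\|^2\le\frac{q!}{(q-k)!}\,\|PQ\|^2\le q^k\|PQ\|^2.
\]
\end{lemma}

\begin{proof}
Let $R_{\bf m}:=(\partial^{\bf m}P)(\partial)$ be the differential operator adjoint to multiplication by $\partial^{\bf m}P$. For every polynomial $H$, the Leibniz formula gives
$P(\partial)(PH)=\sum_{\bf m}\frac1{{\bf m}!}\,\partial^{\bf m}P\cdot R_{\bf m}H$.
Taking the inner product with $H$, we get
\begin{equation}\label{eq-NS}
\|PH\|^2=\sum_{\bf m}\frac1{{\bf m}!}\,\|R_{\bf m}H\|^2.
\end{equation}
The operators $R_{\bf m}$ commute with $\partial_j$, and each $R_{\bf m}Q$ is homogeneous of degree at most $q$. Hence, by \eqref{eq-NS} and \eqref{eq-Euler},
\[
\sum_{j}\|P\,\partial_jQ\|^2
=\sum_{\bf m}\frac1{{\bf m}!}\sum_j\|\partial_jR_{\bf m}Q\|^2
\le q\sum_{\bf m}\frac1{{\bf m}!}\,\|R_{\bf m}Q\|^2
=q\,\|PQ\|^2.
\]
This is the case $k=1$. The general case follows by iteration, since each differentiation lowers the degree by one.
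\end{proof}

\begin{lemma}\label{lem-Bomb}
If $P$ and $Q$ are homogeneous of degrees $p$ and $q$, then
\[
\|P\|^2\|Q\|^2\le\|PQ\|^2\le2^{p+q}\|P\|^2\|Q\|^2.
\]
\end{lemma}

\begin{proof}
The first inequality is Lemma~\ref{lem-Bern} with $k=q$, combined with \eqref{eq-tensor}. For the second, the Leibniz rule writes $D^{p+q}(PQ)$ as a sum of $\binom{p+q}p$ tensors, each obtained from $D^pP\otimes D^qQ$ by permuting indices. By the triangle inequality and \eqref{eq-tensor},
\[
(p+q)!\,\|PQ\|^2\le\binom{p+q}{p}^2p!\,q!\,\|P\|^2\|Q\|^2.
\]
It remains to divide by $(p+q)!$ and use $\binom{p+q}p\le2^{p+q}$.
\end{proof}

\subsection{Proof of Theorem \ref{th-algebr}}

We may assume that $f\ne0$. Write $J_{ij}=J_{ij}(f,g)$. For $1\le k\le d$ and $|I|=k$, define
\[
W_I:=f\,\partial_Ig-g\,\partial_If,
\qquad
A_k:=\Bigl(\sum_{|I|=k}\|fW_I\|^2\Bigr)^{1/2}.
\]
The polynomial $W_I$ is homogeneous of degree $2d-k$.

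\smallskip
\noindent\emph{Step 1: the orders $d$ and $1$.}
When $|I|=d$, the derivatives $\partial_If$ and $\partial_Ig$ are constants. Expanding the square and using \eqref{eq-tensor}, we find
\begin{equation}\label{eq-top}
\sum_{|I|=d}\|W_I\|^2=2\,d!\,\Gamma(f,g).
\end{equation}
For order $1$, we have $\partial_iW_j-\partial_jW_i=2J_{ij}$. Also $\sum_ix_iJ_{ij}=d\,W_j$ by Euler's identity, as was already observed in \cite[Lemma~2.1]{Kos-AC}. Since $J_{ji}=-J_{ij}$, it follows that
\begin{equation}\label{eq-bottom}
d\sum_j\|W_j\|^2
=\sum_{i,j}\langle W_j,x_iJ_{ij}\rangle
=\sum_{i,j}\langle\partial_iW_j,J_{ij}\rangle
=2\sum_{i<j}\|J_{ij}\|^2.
\end{equation}

\smallskip
\noindent\emph{Step 2: the recursion.}
Let $1\le k<d$ and $|I|=k$. The product rule gives
\[
f\,\partial_jW_I
=fW_{Ij}+f\,(\partial_jf\,\partial_Ig-\partial_jg\,\partial_If)
=fW_{Ij}+W_I\,\partial_jf-W_j\,\partial_If,
\]
that is,
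\begin{equation}\label{eq-rec}
fW_{Ij}=f\,\partial_jW_I-W_I\,\partial_jf+W_j\,\partial_If.
\end{equation}
We apply Lemma~\ref{lem-Bern} to the three terms on the right, with $(P,Q)$ equal to $(f,W_I)$, $(W_I,f)$, and $(W_j,f)$, respectively. This gives
\[
\sum_{I,j}\|f\,\partial_jW_I\|^2\le2d\,A_k^2,
\qquad
\sum_{I,j}\|W_I\,\partial_jf\|^2\le d\,A_k^2,
\qquad
\sum_{I,j}\|W_j\,\partial_If\|^2\le d^kA_1^2.
\]
By \eqref{eq-rec} and the triangle inequality, $A_{k+1}\le3\sqrt d\,A_k+d^{k/2}A_1$. Since $3\cdot4^{k-1}+1\le4^k$, induction yields
\begin{equation}\label{eq-growth}
A_k\le(4\sqrt d)^{k-1}A_1,\qquad1\le k\le d.
\end{equation}

\smallskip
\noindent\emph{Step 3: removing the factor $f$.}
By Lemma~\ref{lem-Bomb} and \eqref{eq-growth},
\[
\|f\|^2\sum_{|I|=d}\|W_I\|^2
\le A_d^2
\le(16d)^{d-1}A_1^2
\le(16d)^{d-1}\,2^{3d-1}\,\|f\|^2\sum_j\|W_j\|^2.
\]
We cancel $\|f\|^2$ and substitute \eqref{eq-top} and \eqref{eq-bottom} to obtain
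\[
\Gamma(f,g)\le2^{7d-5}\,\frac{d^{d-2}}{d!}\sum_{i<j}\|J_{ij}\|^2.
\]
As $d^d/d!\le e^d\le4^d$, the theorem is proved.
\qed

\section{Proofs of Theorem \ref{th-scalar} and Corollary \ref{cor-Gauss}}\label{sect-scalar}

\subsection{Proof of Theorem \ref{th-scalar}}

We follow the orthogonal polynomial argument of \cite{GM} and \cite[Section~3]{Kos}. The only change is in dimension one, where a standard bound for logarithmic potentials replaces the small-ball estimate quoted in \cite{Kos}.

Suppose first that each $\mu_j$ has compact support and a density bounded by some number $M$. For $z\in\mathbb C$ and $s>0$, the set $\{t\in\mathbb R\colon 2M|t-z|<e^{-s}\}$ has $\mu_j$-measure at most $e^{-s}$. Therefore,
\[
\int_{\mathbb R}\ln\bigl(2M|t-z|\bigr)\,\mu_j(dt)\ge-\int_0^\infty e^{-s}\,ds=-1.
\]
Let $u$ be a real monic polynomial of degree $m$. Summing the last inequality over the roots $z$ of $u$ and applying Jensen's inequality, we get
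\begin{equation}\label{eq-monic}
\int_{\mathbb R}u^2\,d\mu_j\ge\exp\Bigl(2\int_{\mathbb R}\ln|u|\,d\mu_j\Bigr)\ge(2eM)^{-2m}.
\end{equation}

Let $u_{j,m}$ be the monic orthogonal polynomial of degree $m$ for $\mu_j$. The products $U_{\bf m}(x):=\prod_ju_{j,m_j}(x_j)$ are orthogonal in $L^2(\mu)$, and $U_{\bf m}-x^{\bf m}$ has degree less than $|{\bf m}|$. So $P$ is a linear combination of the $U_{\bf m}$ with $|{\bf m}|\le k$, in which the coefficient of $U_{\bf m}$ is $a_{\bf m}(P)$ whenever $|{\bf m}|=k$. Consequently,
\begin{equation}\label{eq-Bessel}
\int_{\mathbb R^n}P^2\,d\mu\ge\sum_{|{\bf m}|=k}a_{\bf m}(P)^2\int_{\mathbb R^n}U_{\bf m}^2\,d\mu.
\end{equation}
By \eqref{eq-monic}, each integral on the right is at least $(2eM)^{-2k}$. Since ${\bf m}!\le k!$, the right-hand side is at least $(2eM)^{-2k}\|P^{(k)}\|^2/k!$.

Now let $\mu$ be as in the theorem. For large $R$, its normalized restriction to $[-R,R]^n$ is a product measure of the kind just considered, with $M=M_R:=1/\min_j\mu_j([-R,R])$. Thus
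\[
\int_{\mathbb R^n}P^2\,d\mu\ge\mu\bigl([-R,R]^n\bigr)\,\frac{\|P^{(k)}\|^2}{(2eM_R)^{2k}\,k!}.
\]
Both $\mu([-R,R]^n)$ and $M_R$ tend to $1$ as $R\to\infty$, which finishes the proof.
\qed

\subsection{Proof of Corollary \ref{cor-Gauss}}

For the standard Gaussian measure $\gamma_n$ on $\mathbb R^n$, the $U_{\bf m}$ are products of Hermite polynomials, and $\int U_{\bf m}^2\,d\gamma_n={\bf m}!$. Hence \eqref{eq-Bessel} reads $\int P^2\,d\gamma_n\ge\|P^{(k)}\|^2$. Moreover, $\mathcal H_d(\gamma_n)$ is spanned by the $U_{\bf m}$ with $|{\bf m}|=d$. For $f_1,f_2$ in this space, the covariance matrix is therefore the apolar Gram matrix of $f_1^{(d)}$ and $f_2^{(d)}$. By \eqref{eq-Lagrange} and Theorem~\ref{th-algebr},
\[
\int_{\mathbb R^n}\Delta_f\,d\gamma_n
\ge\sum_{i<j}\bigl\|J_{ij}\bigl(f_1^{(d)},f_2^{(d)}\bigr)\bigr\|^2
\ge2^{-9d}\det\operatorname{Cov}_{\gamma_n}(f).
\]
In general, we approximate $f_1$ and $f_2$ in $L^2(\gamma)$ by elements of $\mathcal H_d(\gamma)$ that depend on finitely many Gaussian coordinates. By hypercontractivity, the Malliavin derivatives then converge in $L^4$, so the inequality passes to the limit.
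\qed

\section{An example}\label{sect-example}

\begin{example}\label{ex-factorial}
Let $\mu$ be the uniform measure on $[-\frac12,\frac12]^2$, and take $f_1=x_1^d$ and $f_2=x_2^d$. Then
\[
\int_{\mathbb R^2}\det G_{\mathbb R^2}(\nabla f_1,\nabla f_2)\,d\mu
=\frac{d^4\,2^{4-4d}}{(2d-1)^2},
\qquad
\det G_{(\mathbb R^2)^{\otimes d}}(D^df_1,D^df_2)=(d!)^4.
\]
So the best constant in Theorem~\ref{th-main} lies between $2^{-21d}(d!)^{-4}$ and $16d^2\,2^{-4d}(d!)^{-4}$.
\end{example}

\section*{Use of AI Tools}

The proof and the text of this paper were produced by an AI system.

\end{document}
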